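\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\real}{\operatorname{Re}}

\title[Analytic continuation of residue currents: a short proof]
{A short proof of the analytic continuation of residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Samuelsson proved that the iterated Mellin transform of the residue integral
of a complete intersection continues holomorphically past the origin. We give
a short proof of his theorem that needs neither a division lemma nor an
induction.
\end{abstract}

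\maketitle

\section{Introduction}

Consider holomorphic functions $f_1,\ldots,f_m$, where $m=p+q$, on an
$n$-dimensional complex manifold $X$. We assume that they define a complete
intersection, in the sense that
\begin{equation}\label{ci}
\operatorname{codim}\{f_i=0,\ i\in J\}\geq |J|
\quad\text{for all } J\subseteq\{1,\ldots,m\}.
\end{equation}
Near $\{f_1=\cdots=f_m=0\}$ this is equivalent to the single condition for
$J=\{1,\ldots,m\}$; see Section~\ref{ex}. The residue integral of a test form
$\varphi\in\D_{n,n-p}(X)$ is the integral of $\varphi/(f_1\cdots f_m)$ over
the tube where $|f_i|^2=t_i$ for $i\leq p$ and $|f_i|^2>t_i$ for $i>p$.
Letting $t\to0$ along suitable paths, Coleff--Herrera, \cite{CH}, and Passare,
\cite{P}, obtained the current
\[
\debar\Big[\frac1{f_1}\Big]\wedge\cdots\wedge\debar\Big[\frac1{f_p}\Big]
\Big[\frac1{f_{p+1}}\Big]\cdots\Big[\frac1{f_m}\Big].
\]
The unrestricted limit may fail to exist, \cite{PT}. The iterated Mellin
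transform of the residue integral behaves better. Up to sign, it is the case
$N=1$ of
\begin{equation}\label{gamma}
\Gamma^{\varphi}(\lambda)=\int_X
\frac{\debar|f_1|^{2\lambda_1}\wedge\cdots\wedge\debar|f_p|^{2\lambda_p}\,
|f_{p+1}|^{2\lambda_{p+1}}\cdots|f_m|^{2\lambda_m}}
{f_1^N\cdots f_m^N}\wedge\varphi,
\end{equation}
which is holomorphic when all $\real\lambda_i$ are large. We give a new proof
of the following result, \cite[Theorem~1]{S}, which answered a question of
Yger.

\begin{theorem}[Samuelsson]\label{main}
Suppose that $f_1,\ldots,f_m$ define a complete intersection on $X$, and let
$\varphi\in\D_{n,n-p}(X)$. There is an $\epsilon\in\Q_+$, depending only on
$f$ and $\operatorname{supp}\varphi$, such that for every positive integer $N$
the function $\Gamma^{\varphi}$ extends holomorphically to
\[
H=\{\lambda\in\C^m;\ \real\lambda_i>-\epsilon,\ 1\leq i\leq m\}.
\]
\end{theorem}

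We show, for each $j$, that $\Gamma^\varphi$ becomes holomorphic in $H$ after
multiplication by a polynomial that does not depend on $\lambda_j$. For $j>p$
this is read off on a resolution of singularities, and for $j\leq p$ it then
follows from one application of Stokes' theorem. Apart from basic function
theory, the only result we quote is Hironaka's theorem.

The continuation of $|f|^{2\lambda}$ by resolution of singularities goes back
to Atiyah, \cite{At}, and Bernstein--Gelfand, \cite{BG}. Yger, \cite{Y},
treated the restriction of \eqref{gamma} to complex lines with positive
direction and identified the value at the origin with the current above.
Analyticity in all variables was proved for two functions by Berenstein and
Yger, see \cite{BGVY}, for three functions in \cite{S3}, and in general in
\cite{S}. The proof in \cite{S} changes coordinates on the resolution
according to the rank of the matrix of exponents, and corrects the test form
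by means of a Whitney-type division lemma. It then expands the integrand in
minors, cancels the poles along the hyperplanes $\lambda_i=0$ by a separate
argument, and removes the remaining poles by induction over $p$.
Bj\"ork--Samuelsson, \cite{BS}, proved a counterpart for smooth
regularizations, and L\"ark\"ang--Samuelsson Kalm, \cite{LS}, extended both
results to sections of vector bundles over complex spaces. A division lemma is
central in these papers as well. See also the survey \cite{VY}.

Two ideas below are taken from this earlier work. One is that the complete
intersection hypothesis enters through the vanishing of holomorphic forms on
varieties of too small dimension. This goes back to \cite{CH}; it is applied to
the same forms as here in the proof of the division lemma in \cite{S}, and for
$p=1$ it is used directly in \cite[Section~3]{BS}. The other is to compare
poles by means of the Leibniz rule for $\debar$, which is done in \cite{S} and
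credited there to discussions with Bj\"ork. Our contribution consists of two
observations. First, if the logarithmic differentials of the $f_i$ are kept
together with the antiholomorphic part of the test form, one gets a form of
top degree. It has a single coefficient, whose poles can be examined one
divisor at a time (Lemma~\ref{log}). This replaces the change of coordinates,
the division lemma and the minors. Second, when the $\debar$ on the $j$th
factor is integrated by parts, \emph{every} resulting term has its $j$th
factor undifferentiated. This replaces both the induction and the separate
argument for $\lambda_i=0$.

Section~\ref{outline} outlines the argument for three functions, and
Section~\ref{ex} gives an example concerning the hypothesis \eqref{ci}. The
complete proof is in Section~\ref{proof}, which is independent of these two
sections.

\section{The main steps of the proof}\label{outline}

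Take $p=2$ and $q=1$. We indicate by subscripts which factors in \eqref{gamma}
carry a $\debar$, so that $\Gamma^\varphi=\Gamma^\varphi_{12}$. We may assume
that $\varphi=\bar\psi\wedge\phi$, where $\psi$ is a holomorphic $(n-2)$-form.
On a resolution of $\{f_1f_2f_3=0\}$, the poles of $\Gamma_{12}^\varphi$ near
the origin come from the divisors $E$ along which the $n$-form
\[
\frac{df_1}{f_1}\wedge\frac{df_2}{f_2}\wedge\psi
\]
has a pole. Such a divisor contributes the hyperplane $\sum a_i\lambda_i=0$,
where $a_i$ is the order of $f_i$ along $E$. We claim that $a_3=0$. Suppose,
for instance, that $a_1,a_3>0$ and $a_2=0$. The residue along $E$ is then
$a_1$ times the restriction of $(df_2/f_2)\wedge\psi$. This form has degree
$n-1$, while $E$ is mapped into $\{f_1=f_3=0\}$, which has dimension at most
$n-2$. So the residue vanishes and there is no pole along $E$. The other cases
are alike.

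Thus no polar hyperplane of $\Gamma_{12}^\varphi$ near the origin involves
$\lambda_3$, the variable of the undifferentiated factor. By Stokes' theorem,
\[
\Gamma_{12}^{\varphi}=\Gamma_{23}^{\varphi}+\Gamma_{2}^{\debar\varphi}.
\]
The first factor is undifferentiated in both terms on the right, so by the
same reasoning no polar hyperplane involves $\lambda_1$. By symmetry none
involves $\lambda_2$, and hence there are none.

\section{An example}\label{ex}

Suppose only that $Z=\{f_1=\cdots=f_m=0\}$ has codimension $m$. Each equation
lowers the local dimension by at most one, so \eqref{ci} holds at the points
of $Z$, and therefore in a neighborhood of $Z$. Theorem~\ref{main} thus applies
to test forms supported in that neighborhood. For arbitrary test forms, a
condition on subfamilies of the $f_i$ is necessary, and \eqref{ci} is also
what the proof in \cite{S} uses.

To see the necessity, let $f=(z_1z_3,\,z_2z_3,\,1-z_3)$ in $\C^3$, with
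$p=N=1$. Here $Z$ is a point, but \eqref{ci} fails for $J=\{1,2\}$. Let
$\chi\geq0$ be a test function supported near $(1,1,0)$ and positive at that
point, and put
$\varphi=z_1z_2z_3(1-z_3)\chi\,dz\wedge d\bar z_1\wedge d\bar z_2$. For a
constant $C\neq0$,
\[
\Gamma^\varphi(\lambda)=C\lambda_1\int|z_1|^{2\lambda_1}|z_2|^{2\lambda_2}
|1-z_3|^{2\lambda_3}|z_3|^{2(\lambda_1+\lambda_2)-2}\chi\,dV.
\]
If $\lambda=s(t,1-t,0)$ and $s\to0^+$, this tends to
$C\pi t\int_{\C^2}\chi(z_1,z_2,0)\,dV$, which depends on $t$. So
$\Gamma^\varphi$ is not analytic at the origin.

\section{The proof}\label{proof}

Put $u=\prod_{i=1}^m|f_i|^{2\lambda_i}f_i^{-N}$ and $\theta_i=df_i/f_i$. For
$I\subseteq\{1,\ldots,m\}$ let $\lambda_I=\prod_{i\in I}\lambda_i$ and
$\theta_I=\bigwedge_{i\in I}\theta_i$, in increasing order. For
$\varphi\in\D_{n,n-|I|}(X)$ and all $\real\lambda_i$ large, define
\[
\gamma_I=\lambda_I\,u\,\bar\theta_I,\qquad
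\Gamma_I^{\varphi}(\lambda)=\int_X\gamma_I\wedge\varphi .
\]
Since $\debar|f_i|^{2\lambda_i}=\lambda_i|f_i|^{2\lambda_i}\bar\theta_i$, the
function \eqref{gamma} is $\Gamma^\varphi_{\{1,\ldots,p\}}$.

\begin{proposition}\label{prop}
Let $S\subseteq X$ be compact. There are $\epsilon\in\Q_+$ and polynomials
$Q_1,\ldots,Q_m$, depending only on $f$ and $S$, such that
\begin{itemize}
\item[i)] $Q_j$ is a product, possibly empty, of non-zero linear forms that do
not involve $\lambda_j$;
\item[ii)] if $j\notin I$ and $\operatorname{supp}\varphi\subseteq S$, then
$Q_j\Gamma_I^\varphi$ extends holomorphically to
$H=\{\real\lambda_i>-\epsilon,\ 1\leq i\leq m\}$.
\end{itemize}
\end{proposition}

\begin{proof}
We use Hironaka's theorem, \cite{H}, \cite{BM}, in the following form. Each
point of $X$ has a coordinate neighborhood $U$ for which there are a complex
manifold $Y$ and a proper holomorphic map $\pi\colon Y\to U$ such that $\pi$
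is biholomorphic over $U\setminus\{f_1\cdots f_m=0\}$, and $Y$ is covered by
coordinate polydiscs in which
\[
\pi^*f_i=v_i\,x_1^{a_{i1}}\cdots x_n^{a_{in}},\qquad 1\leq i\leq m,
\]
with $v_i$ holomorphic and nowhere zero.

Fix a finite partition of unity on $S$, each member of which has compact
support in such a $U$. Cover the preimage of each of these supports by
finitely many of the polydiscs, which we call charts, and fix a subordinate
partition of unity there too. In each chart put
\[
\mu_k=\sum_{i=1}^m a_{ik}\lambda_i,\qquad
K_j=\{k;\ \mu_k\not\equiv0,\ a_{jk}=0\}.
\]
Let $Q_j$ be the product, over all charts, of $\prod_{k\in K_j}\mu_k$. Then i)
holds. Let $\epsilon=1/A$, where $A$ is a positive integer with
$\sum_i a_{ik}\leq A$ for all $k$ and all charts. Then $\real\mu_k>-1$ in $H$.

To prove ii), we may assume by linearity that $\varphi=\bar\psi\wedge\phi$,
where $\psi$ is a holomorphic $(n-|I|)$-form in $U$ and $\phi\in\D_{n,0}(U)$
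is supported in one of the compact sets just fixed. Then
$\gamma_I\wedge\varphi=\lambda_I u\,\overline{\theta_I\wedge\psi}\wedge\phi$.
The following lemma is proved below.

\begin{lemma}\label{log}
If $j\notin I$, then in each chart there is a holomorphic function $h$ with
\[
\pi^*(\theta_I\wedge\psi)=
\frac{h\,dx_1\wedge\cdots\wedge dx_n}{\prod_{k\in K_j}x_k}.
\]
\end{lemma}

Pulling back to $Y$, we see that $\Gamma_I^\varphi$ is a finite sum of
integrals, one for each chart, of the form
\[
T(\lambda)=\int\prod_{k=1}^n
\frac{|x_k|^{2\mu_k}}{x_k^{b_k}\bar x_k^{c_k}}\;\Phi(x,\lambda)\,dV(x).
\]
Here $b_k=N\sum_i a_{ik}$, while $c_k=1$ for $k\in K_j$ and $c_k=0$ otherwise.
The function $\Phi$ contains the factors $\lambda_I$, $\bar h$ and
$|v_i|^{2\lambda_i}v_i^{-N}$, the cut-off function, and the coefficient of
$\pi^*\phi$. It is smooth, entire in $\lambda$, and supported in a fixed
compact set of $x$.

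We now integrate by parts in the standard way, cf.\ \cite[Lemma~2.1]{A}. For
an integer $b\geq0$, $c\in\{0,1\}$ and $\real\mu$ large, we have in one
variable
\[
\frac{\partial^{b+c}}{\partial\bar z^{\,b+c}}
\Big(|z|^{2\mu}\frac{\bar z^b}{z^b}\Big)
=\mu^c(\mu+1)\cdots(\mu+b)\,\frac{|z|^{2\mu}}{z^b\bar z^c}.
\]
Apply this in each variable $x_k$ with $\mu_k\not\equiv0$; for the other
variables $b_k=c_k=0$. In multi-index notation, the result is
\[
T(\lambda)\prod_{k\in K_j}\mu_k=
\frac{\pm1}{\prod_k(\mu_k+1)\cdots(\mu_k+b_k)}
\int\prod_{k=1}^n|x_k|^{2\mu_k}\frac{\bar x_k^{b_k}}{x_k^{b_k}}\;
\frac{\partial^{|b+c|}\Phi}{\partial\bar x^{\,b+c}}\,dV(x).
\]
In $H$ all $\real\mu_k>-1$, so the integral on the right converges absolutely
and locally uniformly, and the denominator has no zeros. The right-hand side
is therefore holomorphic in $H$. Since $\prod_{k\in K_j}\mu_k$ divides $Q_j$,
this proves ii).
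\end{proof}

\begin{proof}[Proof of Lemma \ref{log}]
We have $\pi^*\theta_i=dv_i/v_i+\sum_k a_{ik}\,dx_k/x_k$. As
$dx_k\wedge dx_k=0$, the form $\pi^*(\theta_I\wedge\psi)$ has at most simple
poles, and only along hyperplanes $\{x_k=0\}$ with $\mu_k\not\equiv0$. It
remains to show that there is no pole along $E=\{x_k=0\}$ when $a_{jk}>0$. It
is enough to check this near a point $y\in E$ at which the other coordinates
are non-zero, since such points are dense in $E$.

Let $J=\{i\in I;\ a_{ik}>0\}$. For $i\in I\setminus J$ we have
$f_i(\pi(y))\neq0$, so
\[
\beta=\pi^*(\theta_{I\setminus J}\wedge\psi)
\]
is the pullback of a holomorphic form of degree $n-|J|$ defined near $\pi(y)$.
On the other hand, $\pi$ maps $E$ into $\{f_i=0,\ i\in J\cup\{j\}\}$. Since
$j\notin J$, this set has dimension less than $n-|J|$ by \eqref{ci}. Hence
$\pi|_E$ has rank less than $n-|J|$ everywhere, and the restriction of $\beta$
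to $E$ vanishes. Near $y$ we can therefore write
\[
\beta=x_k\beta_1+dx_k\wedge\beta_2,\qquad
\pi^*\theta_J=\alpha_1+\frac{dx_k}{x_k}\wedge\alpha_2,
\]
with $\alpha_1,\alpha_2,\beta_1,\beta_2$ holomorphic. It follows that
$\pi^*(\theta_I\wedge\psi)=\pm\pi^*\theta_J\wedge\beta$ is holomorphic
near $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\epsilon$ and $Q_1,\ldots,Q_m$ from Proposition~\ref{prop} with
$S=\operatorname{supp}\varphi$. We claim that $Q_j\Gamma^\varphi$ extends
holomorphically to $H$ for \emph{every} $j$. For $j>p$ this is the
proposition. For $j\leq p$, put $I=\{1,\ldots,p\}\setminus\{j\}$. When all
$\real\lambda_i$ are large, $\gamma_I$ is of class $C^1$ on $X$, and
$\debar u=u\sum_\ell\lambda_\ell\bar\theta_\ell$ gives
$\debar\gamma_I=\sum_{\ell\notin I}\pm\gamma_{I\cup\{\ell\}}$. Stokes' theorem,
applied to the $(n,n-1)$-form $\gamma_I\wedge\varphi$, thus yields
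\[
\Gamma^\varphi=\pm\Gamma_I^{\debar\varphi}
+\sum_{\ell>p}\pm\Gamma_{I\cup\{\ell\}}^{\varphi}.
\]
None of the index sets on the right contains $j$. The proposition applies to
each term, and the claim follows.

By the identity theorem, the quotients $(Q_j\Gamma^\varphi)/Q_j$ agree where
they are defined. They continue $\Gamma^\varphi$ holomorphically to
$H\setminus W$, where $W=\{Q_1=\cdots=Q_m=0\}$. A non-zero linear form
involves some $\lambda_j$, and then it does not divide $Q_j$. So the $Q_j$
have no common factor, and $W$ has codimension at least two. By Riemann's
second extension theorem, $\Gamma^\varphi$ extends holomorphically to all of
$H$. Finally, $\epsilon$ was chosen independently of $N$.
\end{proof}

\begin{remark}
The proof of the theorem uses \eqref{ci} only for sets $J$ containing at most
one index larger than $p$; compare the hypothesis of \cite[Theorem~1]{BS}. It
also applies to $\prod_i f_i^{N_i}$ in place of $\prod_i f_i^N$, with the same
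$\epsilon$ and with $b_k=\sum_iN_ia_{ik}$.
\end{remark}

\end{document}
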